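\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\smallbreak\noindent{\bf Proof.~}}
  {\unskip\nobreak\hfill$\square$\par\medbreak}
\newenvironment{proofof}[1]{\medbreak\noindent{\bf Proof of~#1.~}}
  {\unskip\nobreak\hfill$\square$\par\medbreak}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bF{\mathbb{F}}
\def\cE{\mathcal{E}}
\def\Om{\Omega}
\def\PGL{\mathrm{PGL}}
\def\tr{\mathop{\mathrm{tr}}}
\title{On effective freeness of the group\\ defined by the Aleshin automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that every nontrivial element of length $n$ in the free group
defined by the Aleshin automaton moves a vertex of the rooted binary tree at
level $O(n^7)$, and moves most vertices at level $O(n^{21})$.  No bound
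better than linear is possible.
\end{abstract}

\section{Introduction}\label{main}

Each state of an invertible Mealy automaton over an alphabet $X$ defines an
automorphism of the rooted tree $X^*$ of finite words.  These automorphisms
permute every level $X^k$ of the tree, so they satisfy some relations on each
level.  They freely generate a free group if each relation fails once $k$ is
large enough.

The Aleshin automaton $A$ was introduced in \cite{A}.  It has alphabet
$X=\{0,1\}$ and set of states $Q=\{a,b,c\}$, and its automorphisms are given
by
$$
\begin{array}{lll}
A_a(0w)=1A_c(w),\quad & A_b(0w)=1A_b(w),\quad & A_c(0w)=0A_a(w),\\
A_a(1w)=0A_b(w), & A_b(1w)=0A_c(w), & A_c(1w)=1A_a(w).
\end{array}
$$
Glasner and Mozes \cite{GM} gave the first automata proved to define free
non-Abelian groups.  Then M.~Vorobets and Y.~Vorobets \cite{VV} showed that
$A_a$, $A_b$, $A_c$ are free generators of a free group $G(A)$, as
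conjectured by Brunner and Sidki.  Automata with the same property and any
larger number of states were found in \cite{VV2} and \cite{SVV}.

Later work turned to the action of $G(A)$ on finite levels.  Malyshev and Pak
\cite{MP} showed that its Schreier graph on $X^k$ has diameter $O(k^2)$.
Kharlampovich and Vdovina \cite{KV1} found an arithmetic model of the closely
related Bellaterra automaton, and deduced in \cite{KV2} that the Schreier
graphs of $G(A)$ are expanders.  Their model describes the subgroup generated
by the elements $A_p^{-1}A_q$, which has infinite index in $G(A)$.

We are concerned with the level at which a relation of length $n$ must fail.
The proof in \cite{VV} shows that a certain graph with at most $3^n$ vertices
is connected, and so it gives the bound $3^n$.  We know of no subexponential
bound in the literature that applies to all words.  It turns out that the
true order is polynomial.

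\begin{theorem}\label{main1}
(i) There is a constant $C$ such that every freely irreducible word of length
$n\ge1$ in $A_a^{\pm1}$, $A_b^{\pm1}$, $A_c^{\pm1}$ acts nontrivially on
$X^k$ for all $k\ge Cn^7$.

(ii) For every $k$, some nonempty freely irreducible word of length at most
$6k+8$ acts trivially on $X^k$.
\end{theorem}

Thus the shortest relation on level $k$ has length between $(k/C)^{1/7}$ and
$6k+8$, whereas the lower bound coming from \cite{VV} is of order $\log k$.
Statement (i) is the main result.  Statement (ii) follows from the arithmetic
model by counting.  We have not determined the optimal exponent in (i).  In
particular, we leave open whether a linear bound holds.

At a polynomially deep level, the short relations also fail simultaneously at
almost every vertex.

\begin{theorem}\label{main2}
There is a constant $C$ with the following property.  If $n\ge1$ and
$k\ge Cn^{21}$, then the proportion of vertices in $X^k$ that are fixed by
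some nontrivial element of $G(A)$ of length at most $n$ does not exceed
$\exp(-k/(Cn^{20}))$.
\end{theorem}

So in the Schreier graph on $X^k$, a ball whose radius is a small multiple of
$k^{1/21}$ is a tree for almost every choice of its center.

As in \cite{GM} and \cite{VV}, we work with the group defined by the dual
automaton.  It is transitive on the freely irreducible words with a given
pattern of signs \cite{VV}.  We show that the graph of this action has
polynomial diameter and inverse polynomial spectral gap, uniformly in the
pattern.  Following \cite{MP}, we move a word to a target one letter at a
time.  This requires short elements of the dual group that fix a long prefix
and change the next letter.  To find them, we first show that there are many
independent ways to change the letter that follows a word of logarithmic
length.  They are so numerous that two of them must have the same effect on
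the rest of the prefix, and we take their quotient.

Section \ref{auto} recalls what is needed from \cite{VV}.  Section \ref{mat}
treats words with alternating signs and contains the proof of Theorem
\ref{main1}(ii).  The independent changes are constructed in Section
\ref{short}.  Theorem \ref{main1}(i) is proved in Section \ref{dist} and
Theorem \ref{main2} in Section \ref{fix}.

\section{Automata}\label{auto}

Let $Q_\pm=\{a,b,c,a^{-1},b^{-1},c^{-1}\}$.  Put $B_q=A_q$ and
$B_{q^{-1}}=A_q^{-1}$ for $q\in Q$.  For a word $\xi=q_1\dots q_n$ over
$Q_\pm$ put $B_\xi=B_{q_n}\dots B_{q_1}$ and
$\xi^{-1}=q_n^{-1}\dots q_1^{-1}$.  Let $\chi(\xi)=(-1)^j$, where $j$ is the
number of letters of $\xi$ other than $c^{\pm1}$.

A permutation $\tau$ of $Q$ defines a transformation $\pi_\tau$ of $Q_\pm^*$,
which replaces each letter $q^{\pm1}$ by $\tau(q)^{\pm1}$.  Two more
transformations $E_\alpha$, $E_\beta$ are defined by the following automaton.
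In state $\alpha$ it applies the transposition $(a^{-1}b^{-1})$ to the input
letter, and in state $\beta$ it applies $(ab)$.  It keeps its state on
reading $c^{\pm1}$ and switches to the other state on reading any other
letter.  Let $S$ consist of $E_\alpha$, $E_\beta$, and the six
transformations $\pi_\tau$, and let $H$ be the group generated by $S$.  We
put $D_0=\pi_{(ac)}E_\alpha$ and $D_1=\pi_{(ac)}E_\beta$.

A {\em pattern\/} is a word over $\{*,*^{-1}\}$.  The pattern of
$\xi\in Q_\pm^*$ records the signs of its letters.  Let $\Om_v$ denote the
set of freely irreducible words with pattern $v$.  The next statement
collects Propositions 2.4 and 4.3 and Lemmas 3.2, 3.3, and 4.1 of \cite{VV}.

\begin{proposition}[\cite{VV}]\label{auto1}
(i) $E_\alpha^2=E_\beta^2=1$ and
$E_\alpha E_\beta=E_\beta E_\alpha=\pi_{(ab)}$.

(ii) For all $\xi\in Q_\pm^*$, $x\in X$, $w\in X^*$ we have
$B_\xi(xw)=B_\xi(x)B_{D_x(\xi)}(w)$.  Moreover, $B_\xi(x)=x$ if and only if
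$\chi(\xi)=1$.

(iii) Every set $\Om_v$ is an orbit of $H$.
\end{proposition}

We write $|g|$ for the length of $g\in H$ with respect to $S$, and
$[g,h]=ghg^{-1}h^{-1}$.  The {\em distance\/} between $\xi,\eta\in\Om_v$ is
the least $|g|$ such that $g(\xi)=\eta$.  By (iii), it is less than
$|\Om_v|$.  The {\em section\/} $g|_\xi\in H$ is defined by
$g(\xi\eta)=g(\xi)\,g|_\xi(\eta)$.  The map $s\mapsto s|_\xi$ permutes $S$:
it fixes each $\pi_\tau$, and it interchanges $E_\alpha$ and $E_\beta$
exactly when $\chi(\xi)=-1$.

Let $\iota$ invert every letter of a word or a pattern, keeping the order of
letters.  Conjugation by $\iota$ fixes each $\pi_\tau$ and interchanges
$E_\alpha$ and $E_\beta$.  Hence we may always replace a pattern $v$ by
$\iota(v)$.

The freely irreducible one-letter extensions of a word are called its {\em
children}.  For a nonempty pattern $v$, let $v^+$ be obtained by repeating
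its last symbol and $v^-$ by appending the opposite symbol.  A word of
$\Om_v$ has three children in $\Om_{v^+}$ and two in $\Om_{v^-}$.  Adding a
symbol at either end of $v$ multiplies $|\Om_v|$ by $2$ or $3$.

Our first lemma allows us to apply $H$ starting from any place in a word.

\begin{lemma}\label{auto2}
Let $v=v_1v_2$.  Write words of $\Om_v$ as $\xi\eta$ with $\xi\in\Om_{v_1}$,
$\eta\in\Om_{v_2}$.  Then
$$
g\cdot(\xi\eta)=\bigl(g(\xi^{-1})\bigr)^{-1}g(\eta)
$$
is an action of $H$ on $\Om_v$.  For each $\omega\in\Om_v$ the families
$(s\cdot\omega)_{s\in S}$ and $(s(\omega))_{s\in S}$ agree up to order.  In
particular, the distance from $\omega$ to $g\cdot\omega$ is at most $|g|$.
\end{lemma}

\begin{proof}
The formula defines an action on the set of all words with pattern $v$.  For
$s\in S$ and $q\in Q_\pm$ the definitions give $s|_q(q^{-1})=s(q)^{-1}$ and
$s|_{qq^{-1}}=s$.  By induction, $s|_\zeta(\zeta^{-1})=s(\zeta)^{-1}$ for all
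words $\zeta$.  Hence $s\cdot(\xi\eta)=s|_{\xi^{-1}}(\xi\eta)$.  This proves
that the two families agree, and therefore that $\Om_v$ is invariant.
\end{proof}

The construction in the next proof is taken from \cite[Lemma 4.6]{VV}.  We
call a pattern {\em admissible\/} if it is empty or ends with $*$.

\begin{lemma}\label{auto3}
For any admissible pattern $u$ there are $\xi\in\Om_u$ and
$e\in\{E_\alpha,E_\beta\}$ such that $e(\xi)=\xi$ and $e|_\xi=E_\alpha$.
\end{lemma}

\begin{proof}
Write $a$ for each $*$ followed by $*^{-1}$, write $b^{-1}$ for each $*^{-1}$
followed by $*$, and write $c^{\pm1}$ for the remaining symbols.  The
resulting word $\xi$ is freely irreducible.  Start the automaton in state
$\beta$ if $u$ begins with $*^{-1}$, and in state $\alpha$ otherwise.  Then
it reads all positive letters in state $\alpha$ and all negative letters in
state $\beta$.  So it changes no letter, and it stops in state $\alpha$.
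\end{proof}

\begin{lemma}\label{auto4}
Let $v$ be a nonempty pattern, and let $g\in[H,H]$ fix $\eta\in\Om_v$.  Then
$g$ acts on the children of $\eta$ in $\Om_{v^+}$ as a transposition if and
only if it interchanges the children of $\eta$ in $\Om_{v^-}$.
\end{lemma}

\begin{proof}
An element of $S$ and any of its sections induce permutations of $Q_\pm$ of
the same sign.  The same then holds for all elements of $H$.  So $g|_\eta$ is
even on $Q_\pm$.  It fixes the only letter $q$ for which $\eta q$ is freely
reducible.  Hence $g$ is even on the five children of $\eta$.
\end{proof}

\begin{lemma}\label{auto5}
If $v$ is nonempty, then $\chi=-1$ on at least one third of $\Om_v$.
\end{lemma}

\begin{proof}
Group the words of $\Om_v$ that differ only in the last letter.  If the
groups have three elements, then $\chi$ takes both values on each group.  If
they have two elements, this is still so when the next to last letter is not
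$c^{\pm1}$, that is, for two thirds of the groups.
\end{proof}

\section{The Aleshin automaton and matrices}\label{mat}

Let $t_\ell$ be the alternating pattern $**^{-1}**^{-1}\dots$ of length
$\ell$.  The union $T$ of the sets $\Om_{t_\ell}$, $\ell\ge0$, is a
$3$-regular tree rooted at the empty word.  We describe the action of $H$ on
$T$ by $2$-adic matrices.  An arithmetic model of this kind is due to
Kharlampovich and Vdovina \cite{KV1}.  We choose coordinates suited to $H$
and verify all the identities that we use.

Recall \cite{Se} that $\PGL_2(\bQ_2)$ acts on a $3$-regular tree $\Delta$,
with $\PGL_2(\bZ_2)$ the stabilizer of a vertex $o$.  The sphere of radius
$i$ about $o$ is the projective line over $\bZ/2^i\bZ$.  An integral matrix
whose determinant has valuation $1$ moves $o$ to a neighbor.

By Hensel's lemma, $\bZ_2$ contains $\sqrt{-7}$ and two roots of the equation
$\theta^2-3\theta-2=0$, one even and one odd.  Let $\theta$ be either root,
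and put
$$
R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad I=1+2R,\qquad
J=\frac1{\sqrt{-7}}\begin{pmatrix}1&2\\3&-1\end{pmatrix}.
$$
Then $R^3=1$, $I^2=-3$, $J^2=-1$, $IJ=-JI$, and $JR=R^{-1}J$.  Further, put
$$
F=I(1+\theta J),\quad M_c=F(1-J),\quad M_a=RM_cR^{-1},\quad M_b=R^{-1}M_cR.
$$
The matrices $F$ and $M_c=(1+\theta)I+(\theta-1)IJ$ anticommute with $J$.
They have trace $0$ and determinants $3(1+\theta^2)$ and $6(1+\theta^2)$.  We
also have $FM_c=F^2(1-J)=-M_cFJ$ and
$$
M_a=(1+\theta)I+\frac{\theta-1}2(3J-IJ),\qquad
FM_a+M_aF=3(\theta^2-3\theta-2)=0.
$$
Hence the following holds in $\PGL_2(\bQ_2)$.  The elements $F$, $J$, $M_a$,
$M_b$, $M_c$ are involutions.  Conjugations by $R$ and $J$ permute $M_a$,
$M_b$, $M_c$ as $(abc)$ and $(ab)$.  Finally, $F$ commutes with $J$, $M_a$,
$M_b$, and $FM_c=M_cFJ$.

Let $\tau\mapsto\hat\pi_\tau$ be the homomorphism sending $(abc)$ to $R$ and
$(ab)$ to $J$.  Put $\hat E_\alpha=F$ and $\hat E_\beta=FJ$.  For
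$\xi=q_1q_2^{-1}q_3\dots\in T$ put $M_\xi=M_{q_1}M_{q_2}M_{q_3}\cdots$.  Then
for all $s\in S$ and $\xi\in T$,
\begin{equation}\label{eq1}
\hat sM_\xi=M_{s(\xi)}\hat s',
\end{equation}
where $s'=s|_\xi$ if $\xi$ has even length and $s'=\iota s|_\xi\iota$
otherwise.  For one-letter words this restates the relations above.  The
general case follows by induction on writing $\xi=q\,\iota(\xi')$ with
$\xi'\in T$.

\begin{lemma}\label{mat1}
There is an isomorphism $T\to\Delta$ taking the root to $o$ under which each
element of $H$ acts as an element of $\PGL_2(\bZ_2)$.
\end{lemma}

\begin{proof}
Take $\theta$ even.  Then all $\hat s$ fix $o$, and $M_co$ is a neighbor of
$o$.  As $R$ permutes the neighbors cyclically, they are $M_ao$, $M_bo$,
$M_co$.  So $\xi\mapsto M_\xi o$ is a locally bijective map of trees, hence
an isomorphism.  By (\ref{eq1}), it carries the action of $s$ to that of
$\hat s$.
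\end{proof}

Let $V$ be the set of the four subsets of $Q$ of even size.  We regard it as
a subspace of $\bF_2^Q$.  Given $Z\in V$ and $i\ge1$, we say that $g\in H$
has {\em type $Z$ at depth $i$\/} if it fixes $\Om_{t_i}$ pointwise and
interchanges the two children in $T$ of exactly those words of $\Om_{t_i}$
whose first letter is in $Z$.

\begin{lemma}\label{mat2}
(i) If $g$ acts on $Q$ as $(abc)$, then $[E_\alpha,g]$ has type $\{a,c\}$ at
depth $1$.

(ii) If $g$ has type $Z$ at depth $i$, then $g^2$ has type $Z$ at depth
$i+1$.

(iii) Let $g_1,g_2,g_3$ have types $Z_1,Z_2,Z_3$ at depths $i_1,i_2,i_3$.
Then at depth $i_1+i_2+i_3+1$ the element $[[g_1,g_2],g_3]$ has type $Z_3$ if
$Z_1$ and $Z_2$ are distinct and nonempty, and type $\emptyset$ otherwise.
\end{lemma}

\begin{proof}
(i) On $\Om_{t_2}$ the element $E_\alpha$ only interchanges the children of
$c$.  So $gE_\alpha g^{-1}$ only interchanges the children of $a$.

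For the rest we use Lemma \ref{mat1}.  An element fixing $\Om_{t_i}$
pointwise is represented by a matrix $1+2^iY$ with $Y$ integral.  It fixes
the children of a word of $\Om_{t_i}$ if and only if the line in $\bF_2^2$
corresponding to the first letter is invariant under $Y$.  Over $\bF_2$, a
matrix of trace $0$ has one or three invariant lines, and a matrix of trace
$1$ has none or two.  So the element has a type at depth $i$ if and only if
$\tr Y$ is even.  In that case we may assume that $Y$ is nilpotent modulo
$2$, after multiplying $1+2^iY$ by the scalar $1+2^i$ if necessary.  This
gives a bijection, independent of $i$, between the four types and the four
nilpotent matrices over $\bF_2$.

(ii) We have $(1+2^iY)^2=1+2^{i+1}(Y+2^{i-1}Y^2)$ and $Y^2\equiv0\pmod2$.

(iii) Represent $g_\nu$ by $1+2^{i_\nu}Y_\nu$ as above.  Let $\delta=1$ if
$Z_1$, $Z_2$ are distinct and nonempty, and $\delta=0$ otherwise.  Two
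distinct nonzero nilpotent matrices over $\bF_2$ are the two off-diagonal
matrix units in a suitable basis.  Hence $Y_1Y_2-Y_2Y_1=\delta+2Y'$ with $Y'$
integral, and $\tr Y'=-\delta$.  Also, $g_1^{-1}g_2^{-1}=1+2Y''$ with
$\tr Y''$ even.  For $j=i_1+i_2$ we obtain
$$
[g_1,g_2]=1+2^j(\delta+2Y')(1+2Y'')=(1+2^j\delta)(1+2^{j+1}Y),
$$
where $\tr Y\equiv\delta\pmod2$.  So $[[g_1,g_2],g_3]$ is represented by
$1+2^{j+1+i_3}Y_4$ with $Y_4\equiv YY_3+Y_3Y\pmod2$.  By the polarized
Cayley--Hamilton identity, $YY_3+Y_3Y$ differs from
$(\tr Y)Y_3+(\tr Y_3)Y$ by a scalar.  Thus $Y_4\equiv\delta Y_3$ modulo $2$
and scalars.
\end{proof}

\begin{proofof}{Theorem \ref{main1}(ii)}
Now take $\theta$ odd.  Then $M_c/2$ is invertible over $\bZ_2$, so every
$M_\xi$ fixes $o$.  The involution $F$ interchanges $o$ with a neighbor $o'$.
Since $J$ fixes $o'$, the other two neighbors of $o$ are $\hat\pi_{(ac)}o'$
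and $J\hat\pi_{(ac)}o'$.  Put $d_x=\hat\pi_{(ac)}FJ^x$ for $x\in X$.  It
follows that $d_0^{-1}$ and $d_1^{-1}$ map the directed edge $(o,o')$ to the
two edges that continue it without backtracking.  Therefore
$$
\psi(x_1\dots x_k)=d_{x_1}^{-1}\cdots d_{x_k}^{-1}o'
$$
embeds $X^k$ in the sphere of radius $k+1$.

Let $\xi\in T$ have even length.  By (\ref{eq1}) and Proposition
\ref{auto1}(ii), $d_xM_\xi=M_{D_x(\xi)}d_{B_\xi(x)}$.  As $d_x^{-1}o=o'$,
this implies that every such $M_\xi$ fixes $o'$.  Applying the same identity
$k$ times, we get $M_\xi\psi(B_\xi(w))=\psi(w)$ for $w\in X^k$.  Hence the
action of $B_\xi$ on $X^k$ is determined by the image of $M_\xi$ in
$\PGL_2(\bZ/2^{k+1}\bZ)$, a group of order $6\cdot8^k$.

Let $\ell$ be the even one of the numbers $3k+3$ and $3k+4$.  Then
$|\Om_{t_\ell}|=3\cdot2^{\ell-1}>6\cdot8^k$.  So two distinct words
$\xi,\eta\in\Om_{t_\ell}$ act on $X^k$ in the same way, and the free
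reduction of $\xi\eta^{-1}$ is the required word.
\end{proofof}

\section{Short elements of the dual group}\label{short}

Up to $\iota$, every nonempty pattern has the form $ut_{\ell+1}$ with $u$
admissible and $\ell\ge0$.  We define an elementary Abelian group $W(u,\ell)$
of permutations of $\Om_{ut_{\ell+1}}$ that change only the last letter.  Let
$\sigma$ be the permutation that applies $(abc)$ to the last letter if
$\ell=0$, and interchanges the two children of each word of $\Om_{ut_\ell}$
if $\ell\ge1$.

The elements of $W(u,0)$ are the functions $z:\Om_u\to\bF_3$.  Such a
function acts on the children of $\zeta\in\Om_u$ as $\sigma^{z(\zeta)}$.  For
$\ell\ge1$ the elements of $W(u,\ell)$ are the functions $z:\Om_u\to V$.
Such a function acts as $\sigma$ on the words beginning with $\zeta q$, where
$\zeta\in\Om_u$ and $q\in z(\zeta)$, and it fixes the other words.  Thus for
$\ell\ge1$ an element $g\in H$ induces $z$ if and only if it fixes $\Om_u$
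pointwise and each $g|_\zeta$ has type $z(\zeta)$ at depth $\ell$.

In both cases $W(u,\ell)$ is a vector space on which $H$ acts by conjugation.
A vector $z$ acts on the children of $\eta\in\Om_{ut_\ell}$ as
$\sigma^{\lambda_\eta(z)}$.  Here $\lambda_\eta$ is a nonzero linear
functional that depends only on $z(\zeta)$, where $\zeta\in\Om_u$ is the
prefix of $\eta$.

Put $\kappa=\log_316<2.53$.

\begin{proposition}\label{short1}
Let $u$ be admissible and $\ell\ge0$.  Then $W(u,\ell)$ is spanned by vectors
induced by elements of $H$ of length at most $28(\ell+1)^2|\Om_u|^\kappa$.
\end{proposition}

The proof is preceded by four lemmas.  For a pattern $v$ ending with
$*^{-1}$, we define the group $W(v,0)$ of permutations of $\Om_{v^+}$ by
means of $\iota$.  For any pattern $v$, let $\rho(v)$ be the least number
such that $W(v,0)$ is spanned by vectors induced by elements of length at
most $\rho(v)$.  If there is no such number, then $\rho(v)=\infty$.

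The first lemma is a standard chain argument.  Alternating it with
commutators is a known way to bound diameters of solvable groups; compare
\cite{EMST}.

\begin{lemma}\label{short2}
Suppose $W(u,\ell)$ is an irreducible $H$-module of dimension $d$, and $g$
induces a nonzero vector in it.  Then it is spanned by vectors induced by
elements of length at most $|g|+2d$.
\end{lemma}

\begin{proof}
Let $U_j$ be the span of the vectors induced by $hgh^{-1}$ with $|h|\le j$.
If $U_j=U_{j+1}$, then $U_j$ is invariant.  This happens for some $j\le d$.
\end{proof}

\begin{lemma}\label{short3}
Let $u$ be admissible, $\rho(u)<\infty$, $\ell\ge1$, and $v=ut_\ell$.  Then
the $H$-modules $W(u,\ell)$ and $W(v,0)$ are irreducible.
\end{lemma}

\begin{proof}
For each $\zeta\in\Om_u$ some $r_\zeta\in H$ acts on $\Om_{u*}$ as the single
cycle $(\zeta a,\zeta b,\zeta c)$.  Conjugation by $r_\zeta$ changes a vector
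of $W(u,\ell)$ only at $\zeta$, where it permutes the nonempty types
cyclically.  So a submodule containing a vector $z$ with
$z(\zeta)\ne\emptyset$ contains all vectors supported at $\zeta$.  As $H$ is
transitive on $\Om_u$, the module $W(u,\ell)$ is irreducible.

Take $\xi$ and $e$ from Lemma \ref{auto3}.  The element $r=r_\xi^4$ acts on
$\Om_{u*}$ as $r_\xi$ does, and it fixes all words of $\Om_{ut_2}$ that do
not begin with $\xi$.  By Lemma \ref{mat2}(i), $g=[e,r]$ induces the vector
of $W(u,1)$ equal to $\{a,c\}$ at $\xi$ and to $\emptyset$ elsewhere.  By
Lemma \ref{mat2}(ii), $g^{2^{i-1}}$ induces the same function in $W(u,i)$ for
all $i\ge1$.

Put $h=g^{2^{\ell-1}}$ and $h'=r^{-1}hr$.  By Lemma \ref{auto4}, $h$ acts on
$W(v,0)$ by negating the coordinates at the words that begin with $\xi a$ or
$\xi c$.  The element $h'$ does the same for $\xi b$ and $\xi c$.  Let $Y$ be
the set of words of $\Om_v$ beginning with $\xi c$.  Then the operator
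$(1-h)(1-h')$ is the coordinate projection onto $\bF_3^Y$.  Since $H$ is
transitive on $\Om_v$, any nonzero submodule $U$ of $W(v,0)$ has nonzero
intersection $U_0$ with $\bF_3^Y$.  The space $U_0$ is invariant under $g$
and $e$, as both fix $\xi c$.

We have $|Y|=2^{\ell-1}$.  The element $h$ fixes $Y$ pointwise, while for
$\ell\ge2$ the element $g^{2^{\ell-2}}$ has no fixed point in $Y$.  So $g$
permutes $Y$ in one cycle.  As $h=-1$ on $\bF_3^Y$, the characteristic
polynomial of $g$ on this space is $x^{2^{\ell-1}}+1$.  Its roots are the
primitive roots of unity of order $2^\ell$.  The set of eigenvalues of $g$ on
$U_0$ is closed under cubing, since $U_0$ is defined over $\bF_3$.  It is
closed under inversion, since $ege=g^{-1}$.  But $3$ and $-1$ generate the
group of units modulo $2^\ell$.  Hence all $2^{\ell-1}$ roots occur, and
$U_0=\bF_3^Y$.  By transitivity, $U=W(v,0)$.
\end{proof}

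\begin{lemma}\label{short4}
Let $u$ be admissible and $\rho(u)<\infty$.  Then some $g\in[H,H]$ with
$|g|\le4\rho(u)+4$ induces a nonzero vector of $W(u,1)$.
\end{lemma}

\begin{proof}
Take $\xi$ and $e$ from Lemma \ref{auto3}.  Some $r$ with $|r|\le\rho(u)$
induces a vector of $W(u,0)$ that is nonzero at $\xi$.  Inverting $r$ if
necessary, we assume that $r|_\xi$ acts on $Q$ as $(abc)$.  Let $g=[ere,r]$.
Both $r$ and $ere$ fix $\Om_u$ pointwise.  Their sections at any
$\zeta\in\Om_u$ act on $\Om_{t_2}$ as elements of the group
$\bF_2^Q\rtimes\langle(abc)\rangle$, whose commutator subgroup is $V$.  So
$g$ induces a vector of $W(u,1)$.  Since
$(ere)|_\xi=[E_\alpha,r|_\xi]\,r|_\xi$, Lemma \ref{mat2}(i) shows that its
value at $\xi$ is $\{a,c\}+\{b,a\}=\{b,c\}$.
\end{proof}

\begin{lemma}\label{short5}
$\rho(v)\le6|\Om_v|^\kappa-5|\Om_v|$ for every pattern $v$.
\end{lemma}

\begin{proof}
We use induction on the length of $v$.  For the empty pattern take
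$\pi_{(abc)}$.  Otherwise we may assume that $v=ut_\ell$ with $u$ admissible
and $\ell\ge1$.  Put $N=|\Om_u|$ and $N'=|\Om_v|=3\cdot2^{\ell-1}N$.

Take $g$ from Lemma \ref{short4}.  By Lemmas \ref{mat2}(ii) and \ref{auto4},
$h=g^{2^{\ell-1}}$ fixes $\Om_v$ pointwise and acts as a transposition on the
children in $\Om_{v^+}$ of some $\eta\in\Om_v$.  Choose $f\in H$ with
$|f|\le3N'$ that maps the child fixed by $h$ to another child of $\eta$.
Then $fhf^{-1}$ acts on these children as a different transposition.  Hence
$[h,fhf^{-1}]$ induces a nonzero vector of $W(v,0)$.  By Lemmas \ref{short2}
and \ref{short3} and the inductive assumption,
$$
\rho(v)\le4|h|+14N'\le2^{\ell+3}(\rho(u)+1)+14N'
\le2^{\ell+3}(6N^\kappa-4N)+14N'.
$$
It remains to note that $2^{\ell+3}N^\kappa\le(N')^\kappa$ and
$2^{\ell+3}\cdot4N=64N'/3>19N'$.
\end{proof}

To reach a large depth $\ell$ at polynomial cost, we descend the congruence
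filtration by commutators, as in the Solovay--Kitaev method (see \cite{GS}).

\begin{proofof}{Proposition \ref{short1}}
The case $\ell=0$ is covered by Lemma \ref{short5}.  Put $N=|\Om_u|$ and fix
$\zeta\in\Om_u$.  We claim that for any $\ell\ge1$ and any nonempty $Z\in V$,
some element of length at most $24\ell^2N^\kappa$ induces a vector
$z\in W(u,\ell)$ with $z(\zeta)=Z$.

Let $\ell=1$.  The element $g$ of Lemma \ref{short4} induces a vector with a
value $Q\setminus\{q\}$ at some $\xi\in\Om_u$.  Write $Z=Q\setminus\{q'\}$,
and conjugate $g$ by an element of length at most $3N$ that maps $\xi q$ to
$\zeta q'$.  The result has length at most
$4\rho(u)+4+6N\le24N^\kappa$.  For $\ell\le4$ raise it to the power
$2^{\ell-1}\le\ell^2$.

For $\ell\ge5$ write $\ell=4i+j+1$ with $i\ge1$ and $0\le j\le3$.  By
induction, choose $g_1$, $g_2$ for depth $i$ with distinct nonempty values at
$\zeta$, and $g_3$ for depth $2i+j$ with value $Z$.  These elements fix
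$\Om_u$ pointwise, so Lemma \ref{mat2}(iii) applies to their sections at each
word of $\Om_u$.  Hence $[[g_1,g_2],g_3]$ induces a vector of $W(u,\ell)$
with value $Z$ at $\zeta$.  Its length is at most $4|g_1|+4|g_2|+2|g_3|$, and
$$
\ell^2-8i^2-2(2i+j)^2=8i+1+2j-j^2>0.
$$
This proves the claim.  Since $\dim W(u,\ell)=2N$, the proposition follows
from Lemmas \ref{short2} and \ref{short3}.
\end{proofof}

\section{Patterns and distances}\label{dist}

Theorem \ref{main1}(i) rests on the following quantitative form of
Proposition \ref{auto1}(iii).

\begin{proposition}\label{dist1}
For any pattern $v$ of length $n\ge1$, the diameter of $\Om_v$ is
$O(n^4(n\log2n)^\kappa)$, with an absolute implied constant.
\end{proposition}

The bound in Proposition \ref{short1} is exponential in the length of $u$.
The next lemma lets us apply it to a short suffix only.

\begin{lemma}\label{dist2}
Let $u_0u$ be a pattern of length less than $n$, where $u$ is admissible, and
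$u$ is nonempty unless $u_0$ is empty.  For $0\le\ell<n$, call a word of
$\Om_{u_0ut_\ell}$ {\em linked\/} if any two of its children in
$\Om_{u_0ut_{\ell+1}}$ are at distance at most $112n^3|\Om_u|^\kappa$.  Then
for each $\xi\in\Om_{u_0}$ there are at most $\log_2|\Om_{u_0}|$ words
$\zeta\in\Om_u$ such that $\xi\zeta$ is a prefix of a word that is not
linked.
\end{lemma}

\begin{proof}
Let $d$ be the least integer with $2^d>|\Om_{u_0}|$, so that $d\le2n$.
Suppose the lemma fails.  Then there are words $\xi\eta_1,\dots,\xi\eta_d$
that are not linked, where the $\eta_i\in\Om_{ut_{\ell_i}}$ have distinct
prefixes in $\Om_u$.  We number them so that $\ell_1\le\dots\le\ell_d$.

For each $\ell$, the functionals $\lambda_{\eta_i}$ with $\ell_i=\ell$ are
linearly independent, because they depend on different coordinates.  By
Proposition \ref{short1}, we can choose $g_i\in H$ of length at most
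$28n^2|\Om_u|^\kappa$ inducing vectors $z_i\in W(u,\ell_i)$ such that for
each $\ell$ the square matrix
$(\lambda_{\eta_i}(z_j))_{\ell_i=\ell_j=\ell}$ is nonsingular.

Consider the $2^d$ products $g_1^{\epsilon_1}\cdots g_d^{\epsilon_d}$ with
$\epsilon_i\in\{0,1\}$.  Two of them, $h$ and $h'$, with different exponent
vectors $\epsilon$ and $\epsilon'$, map $\xi^{-1}$ to the same word.  So
$g=h^{-1}h'$ fixes $\xi^{-1}$, and $|g|\le112n^3|\Om_u|^\kappa$.

Let $\ell$ be the least $\ell_j$ with $\epsilon_j\ne\epsilon'_j$.  In the
product $h^{-1}h'$ the factors with $\ell_j<\ell$ cancel, and those with
$\ell_j>\ell$ act trivially on $\Om_{ut_{\ell+1}}$.  Hence $g$ induces the
vector $z=\sum_{\ell_j=\ell}(\epsilon'_j-\epsilon_j)z_j$ of $W(u,\ell)$.  By
nonsingularity, $\lambda_{\eta_i}(z)\ne0$ for some $i$ with $\ell_i=\ell$.
So in the action of Lemma \ref{auto2} with $v_1=u_0$, the element $g$
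permutes the two or three children of $\xi\eta_i$ cyclically.  Then
$\xi\eta_i$ is linked, a contradiction.
\end{proof}

\begin{proofof}{Proposition \ref{dist1}}
Let $m$ be the least positive integer with $2^m\ge12nm$.  Then
$2^m=O(n\log2n)$.  Put $L=112n^3(3\cdot2^m)^\kappa$, and let $v_j$ be the
prefix of $v$ of length $j$.  We look for a word $\omega_*\in\Om_v$ with the
following property: for each $j<n$, any two children in $\Om_{v_{j+1}}$ of
its prefix of length $j$ are at distance at most $L$.

Call an index $j<n$ a {\em break\/} if $j=0$ or the symbols of $v$ in
positions $j$ and $j+1$ coincide.  For a break $j$ write $v_j=u_0u$, where
$u$ is the shortest suffix with $|\Om_u|\ge2^m$, or $u=v_j$ if there is no
such suffix.  Then $u$ has length at most $m$, and $|\Om_u|<3\cdot2^m$.  Up
to $\iota$, the pattern $u$ is admissible and
$v_{j+\ell+1}=u_0ut_{\ell+1}$ as long as $j+\ell$ is less than the next break
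(or than $n$, for the last break).

Choose a word in $\Om_v$ uniformly at random.  For a break $j$, let $C_j$ be
the event that its prefix of length $j$ is one of the exceptional words
$\xi\zeta$ counted in Lemma \ref{dist2}.  For other $j$, let $C_j$ be empty.
A word outside all $C_j$ can serve as $\omega_*$.  If $u_0$ is empty, then so
is $C_j$.  Otherwise, given $\xi$, the word $\zeta$ is uniform on a set of at
least $\frac23\cdot2^m$ words, of which at most $2n$ are exceptional.  So the
probability of $C_j$ given $\xi$ is at most $3n/2^m\le1/(4m)$.

Let $P_j$ be the probability that no $C_i$ with $i\le j$ occurs, so that
$P_j=1$ for $j\le0$.  The events $C_i$ with $i\le j-m$ are determined by
$\xi$.  Hence
$$
P_j\ge P_{j-1}-\frac{P_{j-m}}{4m}.
$$
It follows by induction that $P_j\ge(1-\frac1{2m})P_{j-1}$, because the
inductive assumption gives
$P_{j-1}\ge(1-\frac1{2m})^{m-1}P_{j-m}\ge P_{j-m}/2$.  Thus $P_{n-1}>0$, and
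$\omega_*$ exists.

Suppose $\omega\in\Om_v$ agrees with $\omega_*$ in the first $j$ letters,
where $j<n$.  Then some $g$ with $|g|\le L$ makes $g(\omega)$ agree with
$\omega_*$ in the first $j+1$ letters.  So every word is within $nL$ of
$\omega_*$, and the diameter is at most $2nL$.
\end{proofof}

\begin{proofof}{Theorem \ref{main1}(i)}
Let $\xi$ be freely irreducible of length $n\ge1$.  Note that $4+\kappa<7$.
By Lemma \ref{auto5} and Proposition \ref{dist1}, $\chi(g(\xi))=-1$ for some
$g\in H$ with $|g|=O(n^7)$.  We have to replace $g$ by a product of $D_0$ and
$D_1$ without inverses.

Put $E=E_\alpha$ and $K=\{1,\pi_{(ab)}\}$.  The group $K$ commutes with $E$,
and $EK=\{E_\alpha,E_\beta\}$.  Hence we can write
\begin{equation}\label{eq2}
g=\pi_jE\pi_{j-1}E\cdots\pi_1E\pi_0,
\end{equation}
where $j\le|g|$, each $\pi_i$ is one of the $\pi_\tau$, and $\pi_i\notin K$
for $0<i<j$.

We may assume that $\pi_0\in K$, at the cost of increasing $j$ by at most
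$4n$.  Indeed, consider the $4^n$ products $Er_{2n}E\cdots r_1E$ with
$r_i=\pi_{(abc)}^{\pm1}$.  The orbit of $\xi$ has at most $3^n$ elements, so
two of these products, $h$ and $h'$, agree on $\xi$.  After cancellation,
$h^{-1}h'$ takes the form $Er'_lE\cdots r'_1E$ with
$r'_i=\pi_{(abc)}^{\pm1}$ and $l<4n$.  If $\pi_0\notin K$, we replace $g$ by
$gh^{-1}h'$, which does not change $g(\xi)$.

Both $E$ and $K$ preserve $\chi$.  So if $j\ge1$ and $\pi_j\in K$, we may
delete the factor $\pi_jE$ from (\ref{eq2}).  Now $\pi_0\in K$, and all other
$\pi_i$ lie in $K\pi_{(ac)}K$.  It follows that
$g\in KD_{x_j}\cdots D_{x_1}$ for some $x_1,\dots,x_j\in X$.  Thus
$\chi(D_{x_j}\cdots D_{x_1}(\xi))=-1$ with $j=O(n^7)$.  By Proposition
\ref{auto1}(ii), $B_\xi$ changes the last letter of $x_1\dots x_j0$.  So it
acts nontrivially on $X^k$ for all $k>j$.
\end{proofof}

\section{Patterns and fixed vertices}\label{fix}

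For a real function $f$ on $\Om_v$, let $\bar f$ be the constant function
with the same mean, and put
$$
\|f\|^2=\sum_{\omega\in\Om_v}f(\omega)^2,\qquad
\cE(f)=\sum_{s\in S}\|f\circ s-f\|^2.
$$
We deduce Theorem \ref{main2} from a bound on the spectral gap.

\begin{proposition}\label{fix1}
There is a sequence $\gamma_n=O(n^{20})$ such that
$\|f-\bar f\|^2\le\gamma_n\cE(f)$ for all patterns $v$ of length at most $n$
and all real functions $f$ on $\Om_v$.
\end{proposition}

The proof uses an averaged version of Lemma \ref{dist2}, in which entropy
replaces counting.  See \cite{CT} for the facts on mutual information.  We
call $f$ {\em balanced\/} if its sum over the children in $\Om_v$ of any word
is zero.  In this section $L=56n^2(162n^2)^{1+\kappa}$.

\begin{lemma}\label{fix2}
Let $v$ be a nonempty pattern of length at most $n$, and let $v'$ be obtained
by deleting its last symbol.  There is a set $\Sigma\subset\Om_{v'}$ with
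$|\Sigma|\le|\Om_{v'}|/(4n)$ such that for any balanced $f$ on $\Om_v$, the
sum of $f^2$ over the children of the words outside $\Sigma$ is at most
$6L^2\cE(f)$.
\end{lemma}

\begin{proof}
We may assume that $v=u_0ut_{\ell+1}$ with $u_0u$ admissible.  Here we take
for $u$ the shortest suffix of $u_0u$ with $|\Om_u|\ge54n^2$, and we take
$u_0$ empty if there is no such suffix.  Then $|\Om_u|\le162n^2$.  The space
$W(u,\ell)$ has dimension at most $2|\Om_u|$ over $\bF_2$ or $\bF_3$.  So by
Proposition \ref{short1}, every $z\in W(u,\ell)$ is induced by some
$g_z\in H$ with $|g_z|\le L$.

Let $z$ be uniformly random.  Fix $\xi\in\Om_{u_0}$ and put
$\Theta=g_z(\xi^{-1})$.  The coordinates $z(\zeta)$ are independent, so the
sum of their mutual informations with $\Theta$ is at most the entropy of
$\Theta$.  The latter is at most $\ln|\Om_{u_0}|\le n\ln3$.  Call $\zeta$
{\em exposed\/} for $\xi$ if the mutual information of $z(\zeta)$ and
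$\Theta$ exceeds $1/8$.  Fewer than $9n$ words are exposed, and none if $u_0$
is empty.  Let $\Sigma$ consist of the words of $\Om_{v'}$ with a prefix
$\xi\zeta$ such that $\zeta$ is exposed for $\xi$.  If $u_0$ is nonempty,
each $\xi$ has at least $36n^2$ freely irreducible continuations $\xi\zeta$.
Hence $|\Sigma|\le|\Om_{v'}|/(4n)$.

Let $\xi\eta\in\Om_{v'}\setminus\Sigma$, where $\eta\in\Om_{ut_\ell}$ begins
with $\zeta\in\Om_u$.  Given $\Theta$, choose $z'$ independently of $z$ with
the same conditional distribution.  Then $z'$ is also uniform, and
$g_{z'}(\xi^{-1})=\Theta$.  By Pinsker's inequality, the expected total
variation distance between the conditional distribution of $z(\zeta)$ and the
uniform one is at most $1/4$.  So $j=\lambda_\eta(z)-\lambda_\eta(z')$
vanishes with probability at most $1/2+1/4$.

Consider the action of Lemma \ref{auto2} with $v_1=u_0$.  For each child
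$\omega\in\Om_v$ of $\xi\eta$ we have
$g_z\cdot\omega=g_{z'}\cdot\sigma^j\omega$.  If $j\ne0$, then summing over
these children and using that $f$ is balanced, we get
\begin{align*}
3\sum f(\omega)^2&\le\sum\bigl(f(\omega)-f(\sigma^j\omega)\bigr)^2\\
&\le2\sum\bigl(f(\omega)-f(g_z\cdot\omega)\bigr)^2
+2\sum\bigl(f(\omega)-f(g_{z'}\cdot\omega)\bigr)^2.
\end{align*}
Taking expectations gives
$$
\frac34\sum f(\omega)^2\le
4\,\mathbb{E}\sum\bigl(f(\omega)-f(g_z\cdot\omega)\bigr)^2.
$$
Now add these inequalities for all $\xi\eta\notin\Sigma$.  By Lemma
\ref{auto2}, the form $\cE$ is the same for both actions of $H$.  So for each
$z$, the triangle inequality bounds the sum of
$(f(\omega)-f(g_z\cdot\omega))^2$ over $\Om_v$ by $L^2\cE(f)$.  As $16/3<6$,
the lemma follows.
\end{proof}

\begin{proofof}{Proposition \ref{fix1}}
For $j\le n$, let $c_j$ be the least constant such that
$\|f-\bar f\|^2\le c_j\cE(f)$ for all patterns of length $j$ and all $f$.
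Then $c_0=0$.  Let $v$ have length $j\ge1$, and take $v'$ and $\Sigma$ from
Lemma \ref{fix2}.  The space of functions on $\Om_v$ is the orthogonal sum of
two $H$-invariant subspaces: the functions lifted from $\Om_{v'}$ and the
balanced functions.  On the first one the inequality holds with the constant
$c_{j-1}$.

Let $f$ be balanced.  For $\eta\in\Om_{v'}$ let $\varphi(\eta)$ be the norm
of the restriction of $f$ to the children of $\eta$.  Then
$\|\varphi\|=\|f\|$, and $\cE(\varphi)\le\cE(f)$ by the triangle inequality.
Splitting $\varphi$ into its parts on and off $\Sigma$, we obtain from the
Cauchy--Schwarz inequality and Lemma \ref{fix2} that
$$
\|\bar\varphi\|\le(4n)^{-1/2}\|f\|+(6L^2\cE(f))^{1/2}.
$$
Therefore
$$
\|f\|^2=\|\varphi-\bar\varphi\|^2+\|\bar\varphi\|^2\le
c_{j-1}\cE(f)+\frac{\|f\|^2}{2n}+12L^2\cE(f).
$$
Hence $c_j\le(1-\frac1{2n})^{-1}(c_{j-1}+12L^2)$.  Since
$(1-\frac1{2n})^n\ge\frac12$, we may take $\gamma_n=24nL^2$.  This is
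$O(n^{9+4\kappa})$, and $9+4\kappa<20$.
\end{proofof}

\begin{proofof}{Theorem \ref{main2}}
Let $v$ be a nonempty pattern of length at most $n$.  For $\xi\in\Om_v$ let
$p_k(\xi)$ be the proportion of vertices in $X^k$ fixed by $B_\xi$.  Put
$p'_k=(p_k\circ D_0+p_k\circ D_1)/2$.  By Proposition \ref{auto1}(ii),
$p_{k+1}$ equals $p'_k$ where $\chi=1$ and vanishes where $\chi=-1$.
Consequently, for $x\in X$,
$$
\|p_k\circ D_x-p'_k\|^2=\|p_k\|^2-\|p'_k\|^2,\qquad
\|p'_k-p_{k+1}\|^2=\|p'_k\|^2-\|p_{k+1}\|^2.
$$
In particular, the norms $\|p_k\|$ do not increase.  Fix $k\ge1$ and put
$\delta=(\|p_k\|^2-\|p_{k+2}\|^2)^{1/2}$.  Then
$\|p_i\circ D_x-p_{i+1}\|\le2\delta$ for $i=k,k+1$.

Each $p_i$ is invariant under $\pi_{(ab)}$, because $D_0\pi_{(ab)}=D_1$ and
$\pi_{(ab)}$ preserves $\chi$.  As $D_0D_1^{-1}=\pi_{(bc)}$, we also have
$\|p_i\circ\pi_{(bc)}-p_i\|\le4\delta$ for $i=k,k+1$.  Every $\pi_\tau$ lies
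in $K$ or in $K\pi_{(bc)}K$, where $K=\{1,\pi_{(ab)}\}$.  So the same bound
holds for all $\pi_\tau$.  For $s\in\{E_\alpha,E_\beta\}$ the element
$\pi_{(ac)}s$ is $D_0$ or $D_1$, whence $\|p_k\circ s-p_{k+1}\|\le6\delta$.
Since $s$ is an involution, $\|p_{k+1}\circ s-p_k\|\le6\delta$ as well.

It follows that $f=p_k+p_{k+1}$ satisfies $\cE(f)\le8(12\delta)^2$.  By Lemma
\ref{auto5}, $f$ vanishes on at least one third of $\Om_v$, so
$\|\bar f\|^2\le\frac23\|f\|^2$.  Now Proposition \ref{fix1} yields
$$
\|p_k\|^2\le\|f\|^2\le3\|f-\bar f\|^2\le
3456\,\gamma_n\bigl(\|p_k\|^2-\|p_{k+2}\|^2\bigr).
$$
We iterate this inequality, starting from $\|p_1\|^2\le3^n$.  For some
absolute constant $\varepsilon>0$ and all $k\ge2$, this gives
$$
p_k(\xi)\le\|p_k\|\le3^{n/2}\exp\bigl(-\varepsilon(k-2)/n^{20}\bigr).
$$
There are fewer than $7^n$ nonempty freely irreducible words of length at
most $n$.  If $C$ is large enough and $k\ge Cn^{21}$, then the sum of
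$p_k(\xi)$ over all of them is at most $\exp(-k/(Cn^{20}))$.
\end{proofof}

\end{document}
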